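# Exact detection boundaries for jumps in volatility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, with its exact constant, the size of the smallest volatility jump that can be detected from $n$ equidistant observations of an Itô semimartingale. The result covers every Hölder exponent $\alpha\in(0,1]$ of the volatility, every activity index $r\in[0,2)$ of the price jumps, and arbitrary leverage. For $r\le r^*=(2\alpha+2)/(2\alpha+1)$, price jumps affect neither the rate nor the constant. The constant is explicit, and it is strictly larger when the volatility may react to the price than when it is exogenous. In the former case our optimal test uses two windows whose lengths are in the golden ratio. For $r>r^*$ the boundary has order $n^{r/2-1}$, and its constant is the value of a variational problem. We also extend the known Gumbel limit under the hypothesis to price jumps of infinite variation.

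## 1. Introduction

Nonparametric change-point analysis asks whether an unknown function is continuous or has a break. The usual approach compares local averages to the left and right of each point; see Müller (1992) and Wu and Zhao (2007). Bibinger, Jirak and Vetter (2017), henceforth BJV, carried this approach over to the latent volatility of a price observed at high frequency, and found the optimal rate for detecting a volatility jump when the price is continuous. This work determines the detection boundary itself, and does so for prices with jumps.

We observe $X_{j/n}$, $j=0,\dots,n$, where
$$X_t=X_0+\int_0^t a_s\,ds+\int_0^t\sigma_s\,dW_s+\int_0^t\!\!\int_{|x|\le1}x\,(\mu-\nu)(ds,dx)+\int_0^t\!\!\int_{|x|>1}x\,\mu(ds,dx)$$
is an Itô semimartingale on a filtered space satisfying the usual conditions. The jump measure $\mu$ has compensator $\nu(dt,dx)=F_t(dx)\,dt$, and $c_t=\sigma_t^2$ is càdlàg and adapted. Fix $0<c_-<c_+$, $0<A\le K$ and $r\in[0,2)$. Let $\mathcal X_r$ be the class of all such processes with
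$$|a_t|\le K,\qquad c_-\le c_t\le c_+,\qquad \int(|x|^r\wedge1)\,F_t(dx)\le A\qquad\text{for all }t. \tag{1.1}$$
The dependence between $a$, $c$, $F$ and $X$ is unrestricted. We also consider the subclass $\mathcal X_r^{\rm ex}$ of *exogenous* volatilities, for which the whole path of $c$ is $\mathcal F_0$-measurable.

Fix $\alpha\in(0,1]$ and a sequence $L_n$ with $\inf_nL_n>0$ and $L_n=n^{o(1)}$. The hypothesis is that the path of $c$ lies in
$$\Sigma=\{f:\ |f(t)-f(s)|\le L_n|t-s|^\alpha\ \text{ for all } s,t\}.$$
Put $\iota_n=1/\log n$. The alternative $\mathcal S(b)$ consists of the paths with the following two properties.

- There is a time in $[\iota_n,1-\iota_n]$ at which $|\Delta c|\ge b$.
- If $\theta$ is the first such time, then on $[\theta-\iota_n,\theta+\iota_n]$ the path is the sum of a member of $\Sigma$ and a monotone function.

Further jumps are thus allowed, and the path is arbitrary away from $\theta$. Restrictions of this kind are unavoidable, since a jump is invisible if it is too close to an endpoint or is cancelled at once.

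As in BJV, the hypotheses concern the realized path. For $\mathcal X\in\{\mathcal X_r,\mathcal X_r^{\rm ex}\}$, the global error of a test $\psi$ is
$$\gamma_\psi(b)=\sup_{X\in\mathcal X}\mathbb P(\psi=1,\ c\in\Sigma)+\sup_{X\in\mathcal X}\mathbb P(\psi=0,\ c\in\mathcal S(b)).$$
We call $b_n^*$ the *exact detection boundary* if, for every $\varepsilon\in(0,1)$, the quantity $\inf_\psi\gamma_\psi(b)$ tends to $1$ along $b=(1-\varepsilon)b_n^*$ and to $0$ along $b=(1+\varepsilon)b_n^*$. Our main result is that, with $r^*=(2\alpha+2)/(2\alpha+1)$,
$$b_n^*=\begin{cases}(2L_n)^{\frac1{2\alpha+1}}\Big(\lambda\,\dfrac{2(\alpha+1)c_+^2}{\alpha^2}\,\dfrac{\log n}{n}\Big)^{\frac{\alpha}{2\alpha+1}},&r\le r^*,\\[3mm] 2\kappa_rA\,(c_+/n)^{1-r/2},&r>r^*.\end{cases}\tag{1.2}$$
Here
$$\lambda=\Big(\frac{1+\sqrt5}{2}\Big)^5\ \text{ for }\mathcal X_r,\qquad\qquad\lambda=4\ \text{ for }\mathcal X_r^{\rm ex},$$
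and $\kappa_r$ is defined in (2.1).

For continuous $X$ and fixed Hölder radius, Theorems 4.1 and 4.2 of BJV give the rate $(\log n/n)^{\alpha/(2\alpha+1)}$, with different constants in the two bounds. (We use the numbering of their arXiv version.) Price jumps enter their limit theorem under the hypothesis, which requires $r<1$ and either finite activity or independent increments. Bibinger and Madensoy (2019) treat noisy observations and point out that independent increments can be dispensed with.

Brutsche and Riepl (2026) obtain an exact constant for a different problem. They test constant against Hölder volatility, with $\sigma$ deterministic and $X$ continuous. Exact constants for sup-norm problems go back to Korostelev (1993), Donoho (1994), Lepski and Tsybakov (2000) and Dümbgen and Spokoiny (2001). The kernel $(1-z^\alpha)_+$ used below comes from that literature.

Jacod and Reiß (2014) showed that small price jumps can hide a shift of order $(n\log n)^{r/2-1}$ in the variance. Liu (2026, Corollary 3.9) showed that jumps reacting to the price within a sampling interval can hide a shift of order $n^{r/2-1}$. This mechanism, which underlies the second line of (1.2), is therefore known. We find the exact size of the largest shift that can be hidden, together with a test that attains it.

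For $r\le r^*$ the lower bound uses a mixture over locations, as in Ingster and Suslina (2003). In our mixture the jump occurs at a stopping time at which the recent noise happens to mask it. For $r>r^*$ the lower bound uses the duality between worst-case bias and two-point bounds, in the spirit of Donoho and Liu (1991), and then realizes the dual solution by semimartingales.

Section 2 treats constant volatility and introduces $\kappa_r$. Section 3 constructs the tests, and Section 4 states their optimality. The proofs are given in the Appendix.

## 2. Price jumps in a parametric volatility model

Let $r\in(1,2)$. Write $Z$ for a standard normal variable and $P_tg(x)=\mathbb Eg(x+\sqrt tZ)$. For $y\ne0$ put
$$Df(x,y)=\frac{f(x+y)-f(x)-yf'(x)}{|y|^r},\qquad \Phi_g^\pm(t,x)=\sup_{y\neq0}\big(DP_tg(x,y)\big)^\pm,$$
and define
$$N^\pm(g)=\int_0^1\mathbb E\,\Phi_g^\pm(1-t,W_t)\,dt,\qquad N(g)=N^+(g)+N^-(g).$$

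These quantities measure a worst-case bias. Add to $W$ compensated jumps with $\int|y|^rF_t(dy)\le\eta$. To first order in $\eta$, Itô's formula shows that $\mathbb Eg(W_1)$ changes by an amount in $[-\eta N^-(g),\eta N^+(g)]$. Raising the variance by $\beta$ changes it by about $\beta\,\mathbb Eg''(Z)/2$. This leads to the constant
$$\kappa_r=\inf\{N(g):\ g\text{ a Schwartz function},\ \mathbb Eg''(Z)=2\}.\tag{2.1}$$

**Lemma 2.1.** *For every $r\in(1,2)$ we have $1/4\le\kappa_r<\infty$.*

The next result says that a shift of the variance below $\kappa_r\eta$ is invisible to every statistic, and not only to the averages of functions $g$.

**Proposition 2.2.** *Let $r\in(1,2)$ and $\varepsilon>0$. For all small $\beta>0$ there are martingales $(Y_t)_{t\le1}$ and $(Y'_t)_{t\le1+\beta}$ that start at $0$, have unit diffusion coefficient, and have jump kernels satisfying*
$$\int|y|^rF_t(dy)\le(1+\varepsilon)\beta/\kappa_r,$$
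*such that the total variation distance between $Y_1$ and $Y'_{1+\beta}$ tends to zero faster than any power of $\beta$.*

## 3. Nonparametric change-point tests against jump alternatives

Fix $\varepsilon\in(0,1)$. Put $t_j=j/n$ and $\xi_j=\sqrt n(X_{t_j}-X_{t_{j-1}})$. In place of squared increments we use
$$g_n(x)=\frac{2(1-\cos u_nx)}{u_n^2},\qquad u_n=(\log n)^{-1/4}.$$
Cosine transforms are an established way to damp price jumps; see Jacod and Todorov (2014). Letting $u_n\to0$ preserves the efficiency of the square.

### 3.1. Construction for $r\le r^*$

Choose $p+q=1$ as follows:
$$q=\frac{\sqrt5-1}2,\quad p=q^2\quad\text{for }\mathcal X_r;\qquad\qquad p=q=\frac12\quad\text{for }\mathcal X_r^{\rm ex}.$$
In the first case $\lambda=q^{-5}$. Let $w(z)=(1-z^\alpha)_+$ for $z\ge0$, and put
$$I_1=\int_0^1w=\frac{\alpha}{\alpha+1},\qquad I_2=\int_0^1w^2=\frac{2\alpha^2}{(\alpha+1)(2\alpha+1)},\qquad h=\Big(\frac{b_n^*}{2L_n}\Big)^{1/\alpha}.$$
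Then $\int_0^1z^\alpha w(z)\,dz=I_1-I_2$, and the first line of (1.2) is equivalent to
$$nh\,(b_n^*)^2I_2=\frac{4\lambda c_+^2\log n}{2\alpha+1}.\tag{3.1}$$

Define
$$w^\circ(t)=\frac1{ph}\,w\Big(\frac t{ph}\Big)\ \ (t\ge0),\qquad w^\circ(t)=-\frac1{qh}\,w\Big(\frac{|t|}{qh}\Big)\ \ (t<0),$$
and
$$T(\tau)=\sum_{j}w_j(\tau)\,g_n(\xi_j),\qquad w_j(\tau)=\int_{t_{j-1}}^{t_j}w^\circ(t-\tau)\,dt.$$
Let $\mathcal T$ be the set of multiples of $\lceil nh/\log n\rceil/n$ in $[h,1-h]$. The test $\psi_n$ rejects if
$$\max_{\tau\in\mathcal T}|T(\tau)|>b_n^*\Big(\frac{I_1-I_2}{2}+\frac{I_2}{\sqrt{\lambda pq}}+\frac{\varepsilon I_1}2\Big).\tag{3.2}$$
This test does not use $r$, $A$, $K$ or $c_-$.

### 3.2. A test in presence of very active price jumps

Let $r>r^*$. Choose $g$ as in (2.1) with $N(g)\le(1+\varepsilon/4)\kappa_r$. Choose a small $\delta>0$, not depending on $n$, and a finite $\delta$-net $\mathcal C$ of $[c_-,c_+]$. With $k=\lceil n^{2\alpha/(2\alpha+1)}\rceil$, block $i$ consists of the indices $B_i=\{j:(i-1)k<j\le ik\}$. Put
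$$\tilde c_i=\frac1k\sum_{j\in B_i}g_n(\xi_j),\qquad \hat G_i(\ell)=\frac1k\sum_{j\in B_i}\ell\,g(\xi_j/\sqrt\ell),\quad \ell\in\mathcal C.$$
Let $\ell_i$ be a point of $\mathcal C$ nearest to the pilot estimate $\tilde c_i$. The test $\psi_n$ rejects if, for some $3\le i\le n/k-2$,
$$|\tilde c_{i+2}-\tilde c_{i-2}|>\delta\qquad\text{or}\qquad|\hat G_{i+1}(\ell_i)-\hat G_{i-1}(\ell_i)|>(1+\varepsilon)b_n^*/2.\tag{3.3}$$

### 3.3. Limit behavior of the ratio statistic under the hypothesis

For a function $f$ and a block length $k_n$, let
$$V_n^*(f)=\max_{k_n\le i\le n-k_n}\Bigg|\frac{\sum_{j=i-k_n+1}^{i}f(\xi_j)}{\sum_{j=i+1}^{i+k_n}f(\xi_j)}-1\Bigg|.$$
Suppose that $c\in\Sigma$ almost surely with $L_n$ constant, that $k_n$ grows at least like a power of $n$, and that $\sqrt{k_n\log n}\,(k_n/n)^\alpha\to0$. Put $m_n=\lfloor n/k_n\rfloor$. For continuous $X\in\mathcal X_r$ and $f(x)=x^2$, Theorem 3.2 of BJV states that
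$$\sqrt{\tfrac12k_n\log m_n}\;V_n^*(f)-2\log m_n-\tfrac12\log\log m_n-\log3\ \xrightarrow{\ w\ }\ V,\tag{3.4}$$
where $\mathbb P(V\le x)=\exp(-\pi^{-1/2}e^{-x})$.

**Proposition 3.1.** *Let $f_0\ge0$ be smooth and compactly supported, with $f_0(x)=x^2$ on $[-1,1]$. Put $f_n(x)=(\log n)^2f_0(x/\log n)$. Under the above conditions on $c$ and $k_n$, (3.4) holds with $f=f_n$ for every $X\in\mathcal X_r$, $r\in[0,2)$, provided that*
$$\sqrt{k_n}\,n^{r/2-1}(\log n)^{3/2}\to0.$$
*For $r<r^*$ this last condition is automatic.*

## 4. Exact minimax-optimality results

In both theorems, $\alpha\in(0,1]$, $r\in[0,2)$ and $\varepsilon\in(0,1)$ are arbitrary. The class is $\mathcal X_r$ or $\mathcal X_r^{\rm ex}$, and $b_n^*$ is given by (1.2). We begin with the lower bound.

**Theorem 4.1.** *If $0<b_n\le(1-\varepsilon)b_n^*$, then $\lim_{n\to\infty}\inf_\psi\gamma_\psi(b_n)=1$.*

**Theorem 4.2.** *Let $\psi_n$ be the test (3.2) if $r\le r^*$, and the test (3.3) with $\delta$ small enough if $r>r^*$. If $b_n\ge(1+\varepsilon)b_n^*$, then $\lim_{n\to\infty}\gamma_{\psi_n}(b_n)=0$.*

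**Remark 4.3.** The two values of $\lambda$ arise as follows. The threshold must exceed the largest noise over all locations, which is proportional to $(pq)^{-1/2}$. At an exogenous jump time the noise is negligible in comparison, so $\sqrt\lambda=\min_{p+q=1}(pq)^{-1/2}=2$. At a stopping time the noise in the right window is still negligible, but the noise in the left window can be extreme. Hence
$$\sqrt\lambda=\min_{p+q=1}\big((pq)^{-1/2}+q^{-1/2}\big),$$
and the minimum is attained at $q/p=(1+\sqrt5)/2$. For $\alpha=1/2$, allowing the volatility to react to the price raises the boundary by about $29\%$.

**Remark 4.4.** The critical index $r^*$ equals $4/3$ for Lipschitz volatility and $3/2$ for $\alpha=1/2$. It tends to $2$ as $\alpha\to0$. The value $r=r^*$ belongs to the first regime, because $n^{r^*/2-1}=n^{-\alpha/(2\alpha+1)}$ lacks the logarithmic factor. In the second regime the boundary does not depend on $\alpha$ or $L_n$, and it is the same for both classes.

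**Remark 4.5.** We have no closed form for $\kappa_r$. Our tests use the parameters of the class that appear in (1.2). We do not treat the changes of regularity that BJV also study.

## Appendix A. Proofs of Section 2

Throughout the appendices, $C$ denotes constants that depend only on the fixed parameters. We write $\|\cdot\|$ for the supremum norm, and $\varphi_t$ for the $N(0,t)$ density. Taylor's formula and a weighted geometric mean give
$$|Df(x,y)|\le\min\big(\tfrac12\|f''\||y|^{2-r},\,2\|f'\||y|^{1-r}\big)\le2\|f'\|^{2-r}\|f''\|^{r-1}.\tag{A.1}$$
If $\|g\|\le1$, then $\|(P_\tau g)'\|\le\tau^{-1/2}$ and $\|(P_\tau g)''\|\le\tau^{-1}$. Therefore
$$|DP_\tau g(x,y)|\le2\tau^{-r/2},\qquad|DP_\tau g(x,y)|\le|y|^{1-r/2}\tau^{-(2+r)/4}.\tag{A.2}$$
Both bounds are integrable at $\tau=0$.

**Proof of Lemma 2.1.** Finiteness follows from (A.1). Let $\mathbb Eg''(Z)=2$. Since $\varphi_t''$ annihilates affine functions, we have for every $x$ and $t\in(0,1]$
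$$2=\int|z-x|^rDP_{1-t}g(x,z-x)\,\varphi_t''(z)\,dz\le(\Phi_g^++\Phi_g^-)(1-t,x)\int|z-x|^r|\varphi_t''(z)|\,dz.$$
Put $x=W_t$. With $Z'$ an independent copy of $Z$, the last integral has mean
$$t^{r/2-1}\,\mathbb E\big[|Z-Z'|^r|Z^2-1|\big]\le\sqrt{24}\,t^{r/2-1}.$$
Jensen's inequality yields $N(g)\ge\frac2{\sqrt{24}}\int_0^1t^{1-r/2}dt\ge\frac14$. ∎

**Proof of Proposition 2.2.** Write $\kappa=\kappa_r$.

*Step 1: duality.* Let $E=[0,1]\times\mathbb R\times(\mathbb R\setminus\{0\})$. On $C_0(E)$ consider the continuous seminorm
$$\mathcal N(f)=\int_0^1\mathbb E\Big[\sup_yf^+(t,W_t,y)+\sup_yf^-(t,W_t,y)\Big]dt.$$
For Schwartz $g$, the function $f_g(t,x,y)=DP_{1-t}g(x,y)$ lies in $C_0(E)$, by (A.1) and the decay of $g$. By (2.1), $\kappa|\mathbb Eg''(Z)|/2\le\mathcal N(f_g)$. So $f_g\mapsto\kappa\,\mathbb Eg''(Z)/2$ is a well-defined linear functional dominated by $\mathcal N$.

The Hahn–Banach and Riesz theorems give a finite signed measure $\pi=\pi^+-\pi^-$ on $E$ with $|\int f\,d\pi|\le\mathcal N(f)$ and
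$$\int DP_{1-t}g(x,y)\,\pi(dt,dx,dy)=\frac\kappa2\,\mathbb Eg''(Z)\qquad\text{for all Schwartz }g.\tag{A.3}$$
For continuous $\phi(t,x)\ge0$ with compact support,
$$\int\phi\,d\pi^\pm=\sup\Big\{\pm\!\int f\,d\pi:\ f\in C_c(E),\ 0\le f\le\phi\Big\}\le\int_0^1\mathbb E\phi(t,W_t)\,dt.$$
Thus the $(t,x)$-marginals of $\pi^+$ and $\pi^-$ are both at most $\varphi_t(x)\,dt\,dx$.

*Step 2: a finite change of variance.* Fix $\delta\in(0,1)$ such that $T=1-\delta$ satisfies $T^{-2}\le1+\varepsilon/3$. Apply (A.3) to $x\mapsto P_{\delta+s}g(\sqrt Tx)$. This gives
$$T^{r/2}\int\mathbb E\,DP_{T(1-t)}g\big(\sqrt Tx+\sqrt{\delta+s}\,Z,\sqrt Ty\big)\,d\pi=\kappa T\,\frac{d}{ds}P_{1+s}g(0).$$
Let $m^\pm$ be $\kappa^{-1}T^{r/2-1}$ times the image of $\pi^\pm\otimes\mathrm{Leb}_{[0,\beta]}\otimes N(0,1)$ under
$$(t,x,y,s,z)\mapsto\big(\delta+Tt,\ \sqrt Tx+\sqrt{\delta+s}\,z,\ \sqrt Ty\big).$$
Integrating over $s\in[0,\beta]$, we obtain
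$$\int DP_{1-t}g\;d(m^+-m^-)=P_{1+\beta}g(0)-P_1g(0).\tag{A.4}$$
The measures $m^\pm$ are carried by $\{t\ge\delta\}$. Their $(t,x)$-marginals have densities at most $\kappa^{-1}T^{-2}\int_0^\beta\varphi_{t+s}(x)\,ds$.

*Step 3: truncation.* Put $M=\log(1/\beta)$, and let $\mu^\pm$ be the restriction of $m^\pm$ to $\{|x|\le M,\ |y|\ge e^{-M^2}\}$. By (A.2), replacing $m^\pm$ by $\mu^\pm$ in (A.4) causes an error
$$O\big(e^{-M^2/4}+e^{-(1-r/2)M^2}\big),\tag{A.5}$$
uniformly in $\|g\|\le1$. This is smaller than any power of $\beta$.

For $t\ge\delta$, $|x|\le M$ and $s,s'\in[0,\beta]$ we have $\varphi_{t+s}(x)/\varphi_{t+s'}(x)=1+O(\beta M^2)$. Let $(\mu,t_0)$ stand for either $(\mu^+,0)$ or $(\mu^-,\beta)$. For small $\beta$ we can then write
$$\mu(dt,dx,dy)=\mu(t,x,dy)\,dt\,dx,\qquad \mu(t,x,\mathbb R)\le\eta\,\varphi_{t_0+t}(x),\qquad\eta=(1+\varepsilon/2)\beta/\kappa.$$

*Step 4: candidate marginal densities.* Define
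$$p_t(z)=\varphi_{t_0+t}(z)+\int_{\{s<t\}}D\varphi_{t-s}(x-z,y)\,\mu(ds,dx,dy).$$
By (A.2), $p_t$ is bounded in $L^1$ and
$$\int g\,p_t\,dz=P_{t_0+t}g(0)+\int_{\{s<t\}}DP_{t-s}g\;d\mu.\tag{A.6}$$

We need a lower bound for $p_t$. Using $e^a\ge\max(1+a,0)$,
$$|y|^rD\varphi_\tau(v,y)=\varphi_\tau(v)\Big(e^{-vy/\tau-y^2/(2\tau)}-1+\frac{vy}\tau\Big)\ge-\varphi_\tau(v)\min\Big(\frac{y^2}{2\tau},\,1+\frac{|vy|}\tau\Big).$$
Distinguishing $|y|\le\sqrt\tau$ from $|y|>\sqrt\tau$, we get
$$D\varphi_\tau(v,y)\ge-\tau^{-r/2}\varphi_\tau(v)\big(1+|v|/\sqrt\tau\big).$$
For $\tau=t-s$ and $t\ge\delta$, the mean and variance of the Brownian bridge give
$$\int\varphi_{t_0+s}(x)\,\varphi_\tau(x-z)\Big(1+\frac{|x-z|}{\sqrt\tau}\Big)dx\le\varphi_{t_0+t}(z)\Big(2+\frac{|z|}\delta\Big).$$
Integration over $s$ now shows that
$$p_t(z)\ge(1-C\beta M)\,\varphi_{t_0+t}(z)\qquad\text{for }t\ge\delta,\ |z|\le M.$$

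*Step 5: the processes.* For $t\ge\delta$ and $|x|\le M$, set
$$F(t,x,dy)=\frac{\mu(t,x,dy)}{|y|^r\,p_t(x)},$$
and set $F=0$ otherwise. By Step 4, $\int|y|^rF(t,x,dy)\le(1+\varepsilon)\beta/\kappa$ for small $\beta$. Since $|y|\ge e^{-M^2}$, the function $\int(1+|y|)F(t,x,dy)$ is bounded.

Take a Brownian motion with initial law $N(0,t_0)$ and bounded drift $-\int yF(t,x,dy)$, which exists by Girsanov's theorem. Interlace it with jumps according to the bounded kernel $F$. The result is a martingale on $[0,1]$ with unit diffusion coefficient. By Itô's formula, its marginal laws $\varrho_t$ solve
$$\int g\,d\varrho_t=P_{t_0+t}g(0)+\int_0^t\!\!\int\!\!\int|y|^rDP_{t-s}g(x,y)\,F(s,x,dy)\,\varrho_s(dx)\,ds.$$
By (A.6), $p_t(z)\,dz$ solves the same equation. By (A.2), the total variation distance $\Delta(t)$ between the two solutions is bounded and satisfies
$$\Delta(t)\le C\int_0^t(t-s)^{-r/2}\Delta(s)\,ds.$$
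Hence $\Delta\equiv0$, and the process has marginal densities $p_t$.

Let $Y$ be the process for $(\mu^+,0)$. Let $Y'$ be a Brownian motion run for time $\beta$, followed by the process for $(\mu^-,\beta)$. By (A.4) and (A.6), the difference $\mathbb Eg(Y_1)-\mathbb Eg(Y'_{1+\beta})$ is of the order (A.5), uniformly over Schwartz $g$ with $\|g\|\le1$. These functions determine the total variation distance. ∎

## Appendix B. Proofs of Theorem 4.2 and Proposition 3.1

The classes $\mathcal X_r$ increase with $r$, so we may assume $r>1$. Put $e_n=n^{r/2-1}$. All order symbols are uniform over the class, and "with high probability" means with probability tending to one uniformly over the class.

We use Freedman's (1975) inequality. A sum $M$ of martingale differences that are bounded by $B$, and whose conditional variances sum to at most $V$, satisfies
$$\mathbb P(|M|\ge x)\le2\exp\Big(-\frac{x^2}{2V+2Bx/3}\Big).$$

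Fix $j$, write $\mathbb E_j=\mathbb E[\,\cdot\mid\mathcal F_{t_{j-1}}]$, and let $\mathrm{osc}_j$ be the oscillation of $c$ on $[t_{j-1},t_j]$. Consider
$$Y_s=\sqrt n\,(X_{t_{j-1}+s/n}-X_{t_{j-1}}),\qquad s\in[0,1].$$
This process has diffusion coefficient $c_{t_{j-1}+s/n}$. With truncation at $\sqrt n$, its drift is at most $Kn^{-1/2}$, and its jump kernel $\tilde F_s$ satisfies
$$\int(|y|^r\wedge n^{r/2})\,\tilde F_s(dy)\le Ae_n.$$
Let $H$ be the part of $Y$ that comes from the two jump integrals in $X$.

**Lemma B.1.** *Let $f$ be smooth and bounded with bounded derivatives, and put $\|f\|_*=\|f\|+\|f'\|+\|f''\|$. Let $v=c_{t_{j-1}}$ and $U_s=P_{v(1-s)}f$. Then, pathwise,*
$$f(\xi_j)=P_vf(0)+\zeta_j+\rho_j+O\big(\|f''\|\,\mathrm{osc}_j+\|f\|_*n^{-1/2}\big),\tag{B.1}$$
*where*
$$\rho_j=\int_0^1\!\!\int_{|y|\le\sqrt n}|y|^rDU_s(Y_s,y)\,\tilde F_s(dy)\,ds.$$
*The $\zeta_j$ are martingale differences with $|\zeta_j|\le C\|f\|_*$ and*
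$$\mathbb E_j\zeta_j^2=\mathbb E_j\int_0^1\Big(c_{t_{j-1}+s/n}\,U_s'(Y_s)^2+\int\big(U_s(Y_s+y)-U_s(Y_s)\big)^2\tilde F_s(dy)\Big)ds.\tag{B.2}$$
*Moreover, $\mathbb E_j[H_s^2\wedge1]\le Ce_n$.*

*Proof.* Apply Itô's formula to $U_s(Y_s)$ and use $\partial_sU_s=-\frac v2U_s''$. The second-order terms leave $\frac12\int_0^1(c_{t_{j-1}+s/n}-v)\,U_s''(Y_s)\,ds$. The drift contributes $O(\|f'\|n^{-1/2})$. The compensator of the jumps with $|y|>\sqrt n$ contributes $O(\|f\|/n)$, and that of the other jumps gives $\rho_j$.

The local martingale part $\zeta_j$ is bounded because all other terms are, by (A.1). Formula (B.2) is the expectation of its predictable quadratic variation. For the last claim, apply Itô's formula to $H_s^2/(1+H_s^2)$ and use (A.1). ∎

**Proof of Theorem 4.2 for $r\le r^*$.** We may take $r=r^*$. Write $b^*=b_n^*$ and $u=u_n$. Note that $h=n^{-1/(2\alpha+1)+o(1)}$.

*Step 1: the expansion for $g_n$.* We have $\|g_n''\|=2$, $\|g_n'\|=2/u$ and $\|g_n\|_*=O(u^{-2})$. The function
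$$G(v)=P_vg_n(0)=\frac{2(1-e^{-u^2v/2})}{u^2}$$
satisfies $1-o(1)\le G'\le1$ on $[0,c_+]$. By (A.1),
$$|\rho_j|\le4Au^{r-2}e_n=4A\,(\log n)^{\frac{\alpha}{2(2\alpha+1)}}\,n^{-\frac\alpha{2\alpha+1}}=o(b^*).$$

Next, $U_s'^2\le g_n'^2\le4g_n$. Since $g_n''\le2$, Itô's formula gives $\mathbb E_jg_n(Y_s)\le c_+s+o(1)$. The jump term in (B.2) is $O(u^{-4}e_n)$. Hence
$$\mathbb E_j\zeta_j^2\le2c_+^2+o(1).\tag{B.3}$$
This bound needs no regularity of $c$.

*Step 2: the noise.* Let $M^-(\tau)$ and $M^+(\tau)$ be the sums of $w_j(\tau)\zeta_j$ over $t_j\le\tau$ and over $t_j>\tau$, and put $M=M^-+M^+$. By the Cauchy–Schwarz inequality, the corresponding sums of $w_j(\tau)^2$ are at most $I_2/(nhq)$ and $I_2/(nhp)$. Their total is at most $I_2/(nhpq)$. Also $|w_j(\tau)|\le C/(nh)$.

Apply Freedman's inequality with $x$ of order $b^*$. Then $Bx/V=O(u^{-2}b^*)\to0$. By (3.1) and (B.3), for fixed $\delta>0$,
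$$\mathbb P\Big(|M(\tau)|>(1+\delta)\frac{b^*I_2}{\sqrt{\lambda pq}}\Big)\le n^{-\frac{(1+\delta)^2}{2\alpha+1}+o(1)}.$$
The same bound holds for $M^-(\tau)$ with $q$ in place of $pq$. Since $|\mathcal T|=n^{1/(2\alpha+1)+o(1)}$, a union bound gives
$$\max_{\mathcal T}|M|\le\frac{b^*I_2}{\sqrt{\lambda pq}}+o_{\mathbb P}(b^*),\qquad\max_{\mathcal T}|M^-|\le\frac{b^*I_2}{\sqrt{\lambda q}}+o_{\mathbb P}(b^*).\tag{B.4}$$

Let $\theta$ be the first time in $[\iota_n,1-\iota_n]$ with $|\Delta c_\theta|\ge b_n$. Let $\tau^*$ be the first point of $\mathcal T$ with $\tau^*\ge\theta$. Both are stopping times. Conditionally on $\mathcal F_{\tau^*}$, the variable $M^+(\tau^*)$ is centered with variance $O(1/(nh))=o((b^*)^2)$. Therefore
$$M^+(\tau^*)=o_{\mathbb P}(b^*)\qquad\text{on }\{\theta<\infty\}.\tag{B.5}$$
In the exogenous class $\tau^*$ is $\mathcal F_0$-measurable, so the same argument also gives $M^-(\tau^*)=o_{\mathbb P}(b^*)$.

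*Step 3: the signal.* Suppose that on $[\tau-h,\tau+h]$ the path of $c$ is the sum of a member of $\Sigma$ and a monotone function. The latter has total variation at most $c_++L_n$. Hence
$$\sum_j|w_j(\tau)|\,\mathrm{osc}_j\le C\Big(L_nn^{-\alpha}+\frac{c_++L_n}{nh}\Big)=o(b^*).$$
By (B.1) and a change of variables,
$$T(\tau)=\int_0^1w(z)\big(G(c_{\tau+phz})-G(c_{\tau-qhz})\big)\,dz+M(\tau)+o(b^*).\tag{B.6}$$
The two time points in the integral are $hz$ apart, and $L_n(hz)^\alpha=b^*z^\alpha/2$.

On $\{c\in\Sigma\}$, the integral is at most $b^*(I_1-I_2)/2$ in absolute value. By (B.4), the probability that this event occurs and (3.2) rejects tends to zero.

On $\{c\in\mathcal S(b_n)\}$, assume that $\Delta c_\theta>0$; the other case is symmetric. Take $\tau=\tau^*$. For $z>2/(q\log n)$, the two time points in (B.6) enclose $\theta$. Thus
$$c_{\tau+phz}-c_{\tau-qhz}\ge(1+\varepsilon)b^*-b^*z^\alpha/2>0.$$
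For the remaining $z$ this difference is at least $-b^*/2$. With (B.4) and (B.5) we obtain
$$T(\tau^*)\ge b^*\Big((1+\varepsilon)I_1-\frac{I_1-I_2}2-\frac{I_2}{\sqrt{\lambda q}}\Big)-o_{\mathbb P}(b^*).$$
For $\mathcal X_r$ we have $(pq)^{-1/2}+q^{-1/2}=q^{-3/2}(1+q)=q^{-5/2}=\sqrt\lambda$. For $\mathcal X_r^{\rm ex}$ the term $I_2/\sqrt{\lambda q}$ is absent, and $(pq)^{-1/2}=\sqrt\lambda$. In both cases $T(\tau^*)$ exceeds the threshold in (3.2) by at least $\varepsilon I_1b^*/2-o_{\mathbb P}(b^*)$. ∎

**Proof of Theorem 4.2 for $r>r^*$.** Put $\beta_n=b_n^*/2=\kappa_rAc_+^{1-r/2}e_n$. Each of
$$L_n(k/n)^\alpha,\qquad L_n/k,\qquad\sqrt{(\log n)/k},\qquad n^{-1/2}$$
is smaller than $e_n$ by a power of $n$. In this proof $C$ does not depend on $\delta$.

Call a block *regular* if, on its closed time interval, $c$ is the sum of a member of $\Sigma$ and a monotone function. On such a block, $k^{-1}\sum_{j\in B_i}\mathrm{osc}_j=o(e_n)$. Let $G_\ell(v)=\ell P_{v/\ell}g(0)$. Then $G_\ell'(\ell)=1$, and $G_\ell''$ is bounded.

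*Step 1: block estimates.* We claim that with high probability, simultaneously for all regular blocks,
$$\tilde c_i=\frac1k\sum_{j\in B_i}c_{t_{j-1}}+o(1),\tag{B.7}$$
and, for every $\ell\in\mathcal C$ such that $|c-\ell|\le3\delta$ on the block,
$$-N^-(g)-C\delta\le\frac{\hat G_i(\ell)-k^{-1}\sum_{j\in B_i}G_\ell(c_{t_{j-1}})}{A\ell^{1-r/2}e_n}\le N^+(g)+C\delta.\tag{B.8}$$

The first claim follows from (B.1) with $f=g_n$, together with (A.1) and Freedman's inequality. For the second, use (B.1) with $f=\ell g(\cdot/\sqrt\ell)$. All block averages of the $\zeta_j$ are $o(e_n)$ with high probability, so only the $\rho_j$ remain. By scaling,
$$\pm\rho_j\le A\ell^{1-r/2}e_n\int_0^1\Phi_g^\pm\big((1-s)v/\ell,\ Y_s/\sqrt\ell\big)\,ds.$$
The functions $\Phi_g^\pm$ are bounded and Lipschitz, as (A.1) applies to $P_tg$ and to its derivatives in $t$ and $x$.

Let $\tilde W_s=\sqrt n(W_{t_{j-1}+s/n}-W_{t_{j-1}})$, and let $E_j$ be the event that $|c-\ell|\le3\delta$ on $[t_{j-1},t_j]$. On $E_j$ the last integral is within $C(\delta+\chi_j)$ of $\Pi_j^\pm$, where
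$$\Pi_j^\pm=\int_0^1\Phi_g^\pm(1-s,\tilde W_s)\,ds,\qquad\chi_j=\mathbf 1_{E_j}\int_0^1\big(|Y_s-\sqrt\ell\,\tilde W_s|\wedge1\big)\,ds.$$
Clearly $\mathbb E_j\Pi_j^\pm=N^\pm(g)$. On $E_j$, the continuous martingale part of $Y-\sqrt\ell\,\tilde W$ coincides with the stochastic integral of $(\sigma-\sqrt\ell)\mathbf 1\{|c-\ell|\le3\delta\}$. That integral has conditional $L^2$-norm at most $C\delta$. With the bound on $H$ in Lemma B.1, this gives $\mathbb E_j\chi_j\le C\delta+o(1)$.

The variables $\Pi_j^\pm$ and $\chi_j$ are bounded. Freedman's inequality and a union bound over $i$ and $\ell$ now prove (B.8).

Choose $\delta$ so small that any two numerators in (B.8) with the same $\ell$ differ by at most $(1+\varepsilon/2)\beta_n$. This is possible since $N(g)\le(1+\varepsilon/4)\kappa_r$ and $\ell\le c_+$. We now work on the event where (B.7) and (B.8) hold, with $n$ large.

*Step 2: the hypothesis.* If $c\in\Sigma$, all blocks are regular, and $c$ oscillates by $o(e_n)$ over any five consecutive blocks. By (B.7), the first inequality in (3.3) fails, and $|c-\ell_i|\le3\delta$ on blocks $i\pm1$. Step 1 then gives
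$$|\hat G_{i+1}(\ell_i)-\hat G_{i-1}(\ell_i)|\le(1+\varepsilon/2)\beta_n+o(e_n).$$
So the test accepts.

*Step 3: the alternative.* Let $c\in\mathcal S(b_n)$ and $(i-1)k/n<\theta\le ik/n$, and assume $\Delta c_\theta>0$. On blocks $i-2,\dots,i+2$, the path is within $o(e_n)$ of a nondecreasing function.

Suppose that the first inequality in (3.3) fails. By (B.7) and monotonicity, $c$ oscillates by at most $\delta+o(1)$ over blocks $i-1$, $i$ and $i+1$. Hence $|c-\ell_i|\le3\delta$ there, and $G_{\ell_i}'\ge1-C\delta$ on this range. Every value $c_{t_{j-1}}$ in block $i+1$ exceeds every such value in block $i-1$ by at least $2(1+\varepsilon)\beta_n-o(e_n)$. Step 1 gives
$$\hat G_{i+1}(\ell_i)-\hat G_{i-1}(\ell_i)\ge\big(2(1+\varepsilon)(1-C\delta)-1-\varepsilon/2-o(1)\big)\beta_n.$$
For small $\delta$ this exceeds $(1+\varepsilon)\beta_n$, so the test rejects. ∎

**Proof of Proposition 3.1.** The assumptions imply $k_n\le n^{2\alpha/(2\alpha+1)}$ for large $n$. So the additional condition holds for every $r<r^*$, and we may again assume $r>1$.

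Let $X'$ be $X$ without its two jump integrals, and let $Y'=Y-H$ and $\xi_j'$ be the corresponding rescaled increments. The function $f_n$ satisfies $\|f_n^{(i)}\|\le C(\log n)^{2-i}$ for $i=0,1,2$.

Compare Itô's formula for $f_n(Y_1)$ and for $f_n(Y_1')$. The drift and jump terms are $O(e_n\log n)$. Moreover, $f_n''(Y_s)=f_n''(Y_s')$ unless $|H_s|>1$ or $|Y_s'|>\log n-1$. This event has conditional probability $O(e_n)$, by Lemma B.1 and the Gaussian tails of $Y'$. Thus $d_j=f_n(\xi_j)-f_n(\xi_j')$ satisfies
$$|\mathbb E_jd_j|\le Ce_n\log n,\qquad\mathbb E_jd_j^2\le Ce_n(\log n)^4,\qquad|d_j|\le C(\log n)^2.$$
By Freedman's inequality and the additional condition, the averages of $d_j$ over all windows of length $k_n$ are uniformly $o_{\mathbb P}((k_n\log n)^{-1/2})$.

With high probability, $f_n(\xi_j')=\xi_j'^2$ for all $j$. By (B.1) and Freedman's inequality, all window averages of these variables lie in $[c_-/2,2c_+]$ with high probability. So $V_n^*(f_n)$ differs by $o_{\mathbb P}((k_n\log n)^{-1/2})$ from the statistic built from the squared increments of $X'$. The limit (3.4) for the continuous process $X'$ completes the proof. ∎

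## Appendix C. Proof of the lower bound

Put $b=(1-\varepsilon)b_n^*$. We construct two models in the class. In the first, $c\in\Sigma$ almost surely. In the second, with probability tending to one, $c$ is the sum of a member of $\Sigma$ and a single jump of size $b$ in $[1/4,3/4]$. It suffices to show that the laws $\mathbb P_0$ and $\mathbb P_1$ of the observations satisfy $\|\mathbb P_0-\mathbb P_1\|_{TV}\to0$.

**Proof of Theorem 4.1 for $r>r^*$.** Let $\beta=b/2$ and $\theta=\lfloor n/2\rfloor/n$. In the first model take $c\equiv c_+-\beta$. In the second take $c=c_+-2\beta$ before $\theta$ and $c=c_+$ from $\theta$ on. On each sampling interval the two values are $v$ and $v+\beta$, in some order, with $v=c_+-O(\beta)$.

Apply Proposition 2.2 with $\beta/v$ in place of $\beta$. For $0\le t\le1/n$, the martingales
$$\sqrt{v/n}\;Y_{nt}\qquad\text{and}\qquad\sqrt{v/n}\;Y'_{n(1+\beta/v)t}$$
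have diffusion coefficients $v$ and $v+\beta$. Their jump kernels satisfy
$$\int|x|^rF_t(dx)\le n\Big(1+\frac\beta v\Big)\Big(\frac vn\Big)^{r/2}\frac{(1+\varepsilon)\beta}{v\kappa_r}=(1-\varepsilon^2+o(1))A\le A.$$
Their drift in the sense of (1.1) is $-\int_{|x|>1}xF_t(dx)$, which is at most $A\le K$ in absolute value.

Concatenating independent copies gives two processes in $\mathcal X_r^{\rm ex}$. The distance between the two laws of each increment is smaller than any power of $1/n$. Hence so is $\|\mathbb P_0-\mathbb P_1\|_{TV}$. ∎

**Proof of Theorem 4.1 for $r\le r^*$.** Both models have $X=\int\sigma\,dW$. Redefine $h=(b/2L_n)^{1/\alpha}$, and let $p,q$ be as in Section 3.1. Put $\varrho=q^2$ for $\mathcal X_r$ and $\varrho=1$ for $\mathcal X_r^{\rm ex}$. In both cases
$$(1-\varrho)^2q^3\le1/\lambda,\qquad\varrho^2q^3+p^3=1/\lambda.\tag{C.1}$$
For $\mathcal X_r$, these relations read $q^5\le q^5$ and $q^7+q^6=q^5$.

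*Step 1: profiles.* Define
$$2S(t)=\begin{cases}q-q^{1-\alpha}(|t|\wedge q)^\alpha,&t<0,\\ q+p^{1-\alpha}(t\wedge p)^\alpha,&t\ge0.\end{cases}$$
This function rises from $0$ to $1/2$ on $[-q,p]$. It satisfies $|S(t)-S(s)|\le\frac12|t-s|^\alpha$. For points on opposite sides of $0$, this follows from Hölder's inequality $p^{1-\alpha}t^\alpha+q^{1-\alpha}s^\alpha\le(t+s)^\alpha$, valid for $s,t\ge0$.

The function $\Psi=\mathbf 1_{[0,\infty)}-2S$ equals $p\,w(t/p)$ for $t\ge0$ and $-q\,w(|t|/q)$ for $t<0$. Therefore
$$\int_0^\infty\Psi^2=p^3I_2,\qquad\int_{-\infty}^0\Psi^2=q^3I_2.\tag{C.2}$$
With $\Gamma=1+4^{1/\alpha}$, define the compactly supported profiles
$$f_0=S-S(\cdot-\Gamma),\qquad f_1=-f_0,\qquad f_2=f_0+\Psi=\mathbf 1_{[0,\infty)}-S-S(\cdot-\Gamma).$$
Note that $f_2=f_1$ on $(-\infty,0)$. Let $f_*$ equal $f_0+\varrho\Psi$ on $(-\infty,0)$ and $f_2$ on $[0,\infty)$.

Place $m=n^{1/(2\alpha+1)+o(1)}$ observation times $\tau_1<\dots<\tau_m$ in $[1/4,3/4]$, with spacing $\lceil2\Gamma nh\rceil/n$. *Site* $i$ is the interval of this length that starts at $\tau_i-\lceil nh\rceil/n$. Giving site $i$ the profile $f$ means that on it
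$$c_t=c_+-b+b\,f\big((t-\tau_i)/h\big).$$
Outside the sites, $c=c_+-b$.

Suppose that every site has profile $f_0$ or $f_1$, except that one site may have profile $f_2$. Then $c_-\le c\le c_+$ for large $n$. After the jump is removed, the path consists of transitions $\pm bS((\cdot-\tau)/h)$, each with Hölder constant $b/(2h^\alpha)=L_n$. They are separated by flat stretches of length at least $(\Gamma-1)h$. The total oscillation is at most $2b=L_n((\Gamma-1)h)^\alpha$. Hence the path without the jump lies in $\Sigma$.

*Step 2: likelihood ratios on one site.* Let $Q_0,Q_1,Q_2,Q_*$ be the Gaussian laws of the increments in a site with profile $f_0,f_1,f_2,f_*$. Each factorizes as $Q^{\rm L}\otimes Q^{\rm R}$ into the increments before and after $\tau_i$. We have $Q_2^{\rm L}=Q_1^{\rm L}$ and $Q_*^{\rm R}=Q_2^{\rm R}$.

Consider two profiles with $\int(f-f')^2\le I_2/\lambda$, and let $x_j$ be the ratios of the corresponding variances. Under the law for $f$, the log-likelihood ratio has mean $\frac12\sum(x_j-1-\log x_j)$ and variance $\frac12\sum(x_j-1)^2$. By (3.1), the variance is $O(\log m)$ and the mean is at most
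$$(1+o(1))\frac{nhb^2I_2}{4\lambda c_+^2}=(1+o(1))(1-\varepsilon)^{2+1/\alpha}\log m.$$
By (C.1) and (C.2), this applies to the pair $(f_*,f_0)$, and to the pair $(f_*,f_1)$ restricted to $(-\infty,0)$. Put $\Lambda=dQ_*^{\rm L}/dQ_1^{\rm L}$. Chebyshev's inequality shows that the events
$$B=\{\Lambda\le m^{1-\varepsilon}\},\qquad B'=\{dQ_*/dQ_0\le m^{1-\varepsilon}\}$$
both have $Q_*$-probability tending to one.

*Step 3: the two models.* In the first model, independent fair $\mathcal F_0$-measurable coins give each site the profile $f_0$ or $f_1$. The data from the sites then have law $Q^{\otimes m}$, where $Q=(Q_0+Q_1)/2$.

The second model uses the same coins, with one modification. Put $\omega=(\log m)/m$. Suppose that no jump has occurred before $\tau_i$ and that site $i$ has profile $f_1$. At time $\tau_i$ we evaluate $\Lambda$ and $B$ at the increments already observed in this site. We then switch the profile to $f_2$ with conditional probability
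$$\frac{2\omega\,\Lambda\,\mathbf 1_B}{Q_*^{\rm L}(B)},$$
using an independent $\mathcal F_0$-measurable uniform variable. This probability is at most $4m^{-\varepsilon}\log m\le1$ for large $n$.

Since $f_1=f_2$ on $(-\infty,0)$, the resulting volatility is adapted. If $\varrho=1$, then $\Lambda\equiv1$ and the volatility is exogenous.

Given no earlier jump, a jump occurs at site $i$ with probability $\omega$. So there is exactly one jump, except on an event of probability $(1-\omega)^m\le1/m$. Given a jump at the site, its data have law
$$R=Q_*^{\rm L}(\cdot\mid B)\otimes Q_*^{\rm R}.$$
Given no jump at the site or before it, they have law
$$\tilde Q=\frac{Q-\omega R'}{1-\omega},\qquad R'=Q_*^{\rm L}(\cdot\mid B)\otimes Q_1^{\rm R}.$$
The increments outside the sites are independent of the others and have the same law in both models, so we discard them. With $\omega_i=\omega(1-\omega)^{i-1}$,
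$$\mathbb P_1=\sum_{i=1}^m\omega_i\,\tilde Q^{\otimes(i-1)}\otimes R\otimes Q^{\otimes(m-i)}+(1-\omega)^m\tilde Q^{\otimes m}.$$

*Step 4: comparison.* For large $n$ we have $dR'/dQ\le4m^{1-\varepsilon}$. Hence the chi-square divergence satisfies
$$\chi^2(\tilde Q,Q)=\frac{\omega^2}{(1-\omega)^2}\,\chi^2(R',Q)\le C\omega^2m^{1-\varepsilon}=o(1/m).$$
Thus $\|\tilde Q^{\otimes i}-Q^{\otimes i}\|_{TV}\to0$ uniformly in $i\le m$.

By Step 2, $R$ is within $o(1)$ of $Q_*$ in total variation, and therefore within $o(1)$ of $\hat R=Q_*(\cdot\mid B')$. Moreover, $d\hat R/dQ\le4m^{1-\varepsilon}$.

Replacing $\tilde Q$ by $Q$ and $R$ by $\hat R$ consequently changes $\mathbb P_1$ by $o(1)$ in total variation. With respect to $\mathbb P_0=Q^{\otimes m}$, the resulting measure has density
$$1+\sum_{i=1}^m\omega_i\Big(\frac{d\hat R}{dQ}(z_i)-1\Big),$$
where $z_i$ denotes the data from site $i$. Under $\mathbb P_0$ the summands are independent and centered. Their total variance is at most
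$$4m^{1-\varepsilon}\sum_i\omega_i^2\le4\omega\,m^{1-\varepsilon}\to0.$$
Hence $\|\mathbb P_0-\mathbb P_1\|_{TV}\to0$. ∎
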